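\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{setspace}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{them}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}

\title{Comparing the Payoff Sets of Finitely Repeated Games with Unequal Discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a longer horizon enlarges the set of average payoffs of a finitely repeated game when the players have $d$ distinct discount factors. First, we show that the feasible payoff set for horizon $T$ is contained in that for horizon $T'$, for every stage game, if and only if $T$ divides $T'$ or $T'\geq\lfloor d/2\rfloor T$. Hence the monotonicity that Chen and Fujishige (2013) proved for two players holds for three players and \emph{fails} for four or more. This settles the question they left open. Second, we solve the same problem for subgame perfect equilibrium payoffs. For $T<T'$, their inclusion holds for every stage game if and only if $T$ divides $T'$ or $d=1$.
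\end{abstract}

\onehalfspacing

\section{Introduction}

In a repeated game with unequal discounting, players can trade payoffs over time. An impatient player takes high payoffs early, and a patient player is repaid later. As a result, average discounted payoffs can lie outside the convex hull of the stage game payoffs \citep{LP}.

In this paper, we ask how these opportunities depend on the length of the relationship. A longer horizon seems to give more room for trade, and \cite{CF} confirm this for two players: the feasible payoff set expands whenever a period is added. They leave open whether the same is true with more players. The difficulty is that an extra period changes the weight of every earlier period in a player's average payoff, by a factor that differs across players. To reproduce a payoff vector, the longer game must undo all of these changes at once.

First, we compare the feasible payoff sets of any two horizons $T$ and $T'$, for any number of players and any discount factors. Let $d$ be the number of distinct discount factors. The set for $T$ is contained in the set for $T'$ in every stage game exactly when $T'$ is a multiple of $T$ or $T'\geq\lfloor d/2\rfloor T$. The values of the discount factors play no role. Thus, with three players, an extra period never removes a feasible payoff. With four distinct discount factors, there is a pure coordination game in which it removes one at every horizon $T\geq2$, and there are games in which part of the Pareto frontier moves inward. We also determine when the inclusion is strict.

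Second, we compare the sets of subgame perfect equilibrium payoffs. Here two distinct discount factors already rule out every inclusion except the one given by repetition. For each $T$, we construct a two-player game in which the patient player reaches a certain payoff in equilibrium if and only if the horizon is a multiple of $T$.

\textbf{Related Literature}

\cite{LP} analyze two-player infinitely repeated games with unequal discounting. Folk theorems for any number of players are given by \cite{CT}, \cite{Sugaya} and \cite{DG}. These papers have an infinite horizon. The closest work is that of \cite{Chen}, who describes the Pareto frontier of a particular finitely repeated two-player game, and of \cite{CF}, who prove monotonicity in the horizon for all two-player games. To our knowledge, the latter is the strongest earlier result on our question. It is the two-player case of Corollary~\ref{cor:main}.

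We reproduce discount weights by public lotteries. \cite{KM} use this device in overlapping generations games, where the discount factor is common. When the lotteries must serve several discount factors, they form a garbling in the sense of \cite{Blackwell}, and our main task is to decide when one exists. The construction uses two classical facts: the orthogonality of multipoint Pad\'e polynomials (see \citealp{GL}) and A.~Markov's theorem on the monotonicity of zeros (see \citealp[Section 6.12]{Szego}). The impossibility proof uses the principal representations of moment theory (see \citealp[Chapter II]{KS}). We prove the versions that we need. For equilibrium payoffs, the case of a common discount factor is an adaptation of the monotonicity argument of \cite{APS}.

The paper proceeds as follows. Section~\ref{sec:model} sets up the model. Section~\ref{sec:feas} compares feasible payoff sets, and Section~\ref{sec:eq} compares equilibrium payoff sets. Section~\ref{sec:ex} contains examples. Section~\ref{sec:ext} treats continuous time. Section~\ref{sec:disc} discusses efficiency and the comparison of experiments, and Section~\ref{sec:conc} concludes. The appendix contains the remaining proofs.

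\section{Model}
\label{sec:model}

\subsection{Stage Game}

The set of players is $N=\{1,\dots,n\}$, with $n\geq2$. A stage game $G$ specifies a finite action set $A_i$ and a payoff function $u_i:A\to\mathbb R$ for each $i\in N$, where $A\equiv\prod_iA_i$. We write $co$ for the convex hull and set
$$V\equiv co\left(\{u(a):a\in A\}\right).$$
One stage game has a special role. In the \emph{unanimity game}, $A_i=\{0,1\}$ for all $i$. Every player receives $1$ if all players choose $1$, and receives $0$ otherwise.

\subsection{Finitely Repeated Game}

Player $i$ has a discount factor $\delta_i\in(0,1]$. The vector $\delta=(\delta_1,\dots,\delta_n)$ is fixed throughout, and $d$ denotes the number of distinct values among its entries. Given a horizon $T\in\mathbb N=\{1,2,\dots\}$, the stage game is played in periods $t=0,\dots,T-1$. Let
$$S_T(x):=1+x+\dots+x^{T-1}.$$
Player $i$'s average payoff from $(a^0,\dots,a^{T-1})\in A^T$ is $\sum_t\delta_i^tu_i(a^t)/S_T(\delta_i)$.

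\begin{ass}
Realized actions are publicly observed, and a public randomization device is available at the start of each period.
\end{ass}

The \emph{feasible payoff set} $F(T)$ is the convex hull of the average payoff vectors of all action sequences. Taking convex hulls commutes with linear maps and with sums of sets, so
\begin{equation}
\label{eq:F}
F(T)=\left\{\left(\frac{1}{S_T(\delta_i)}\sum_{t=0}^{T-1}\delta_i^tv_i^t\right)_{i\in N}: v^0,\dots,v^{T-1}\in V\right\}.
\end{equation}
The \emph{equilibrium payoff set} $E(T)\subseteq F(T)$ consists of the expected average payoff vectors of subgame perfect equilibria, with mixed actions allowed. It is convex because of public randomization.

\section{A Complete Comparison of Feasible Payoff Sets}
\label{sec:feas}

Our first main result identifies all pairs of horizons whose feasible payoff sets are nested regardless of the stage game.

\begin{them}
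\label{thm:feas}
For any $\delta\in(0,1]^n$ and $T,T'\in\mathbb N$, the following are equivalent:
\begin{enumerate}
\item $F(T)\subseteq F(T')$ for every stage game.
\item $F(T)\subseteq F(T')$ for the unanimity game.
\item $T$ divides $T'$, or $T'\geq\lfloor d/2\rfloor\,T$.
\end{enumerate}
\end{them}

With two or three distinct discount factors, any increase in the horizon preserves all feasible payoffs. With four or five, the horizon must at least double; with six or seven, it must at least triple; and so on. Setting $T'=T+1$ answers the question of \cite{CF}.

\begin{coro}
\label{cor:main}
If $d\leq3$, and in particular if $n\leq 3$, then $F(T)\subseteq F(T+1)$ for every stage game and every $T$. If $d\geq4$, then in the unanimity game $F(T)\not\subseteq F(T+1)$ for every $T\geq2$.
\end{coro}

In the proof we write
$$T'=kT+r,\qquad k\geq 0,\quad 0\leq r<T.$$
Condition 3 then says that $r=0$ or $d\leq2k+1$.

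\subsection{Sufficiency}

A \emph{schedule} is a nonnegative matrix $K(t,s)$, with $0\leq t<T'$ and $0\leq s<T$, whose rows sum to one. It tells the players to use, in period $t$ and with probability $K(t,s)$, what a given $T$-period plan prescribes for period $s$. We record column $s$ as the polynomial $\mu_s(x)=\sum_tK(t,s)x^t$. A schedule is then the same thing as a list of polynomials $\mu_0,\dots,\mu_{T-1}$ with nonnegative coefficients such that
\begin{equation}
\label{eq:sum}
\sum_{s=0}^{T-1}\mu_s(x)=S_{T'}(x).
\end{equation}
We call the schedule \emph{exact} if
\begin{equation}
\label{eq:exact}
\frac{\mu_s(\delta_i)}{S_{T'}(\delta_i)}=\frac{\delta_i^s}{S_T(\delta_i)}\qquad\text{for all $s$ and $i$.}
\end{equation}
That is, each player puts the same total weight on step $s$ of the plan under both horizons.

To build an exact schedule, we use lotteries over dates. A \emph{probability polynomial} is a polynomial $P$ with nonnegative coefficients and $P(1)=1$; it is the generating function of a random nonnegative integer. We write $P\preceq\tilde P$ if $\tilde P$ first-order stochastically dominates $P$. The coefficient of $z^j$ in $(P-\tilde P)/(1-z)$ is the difference between the two distribution functions at $j$. Hence
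\begin{equation}
\label{eq:fosd}
P\preceq\tilde P\iff\frac{P(z)-\tilde P(z)}{1-z}\text{ has nonnegative coefficients.}
\end{equation}

\begin{lem}
\label{lem:pade}
Let $k\geq0$, let $z_0=1$, and let $z_1,\dots,z_{2k+1}\in(0,1)$ be distinct. There are probability polynomials $P_\phi$ of degree at most $k+1$ and $Q_\phi$ of degree at most $k$, for $\phi\in[0,1]$, such that:
\begin{enumerate}
\item[(a)] $P_\phi(z_j)=z_j^\phi\,Q_\phi(z_j)$ for $j=0,\dots,2k+1$.
\item[(b)] If $\phi<\psi$, then $P_\phi\preceq P_\psi$ and $Q_\psi\preceq Q_\phi$.
\item[(c)] $P_0(z)=Q_0(z)$ and $P_1(z)=zQ_1(z)$ for all $z$.
\end{enumerate}
\end{lem}

To read the lemma, let $\phi=s/T$ and suppose that each $\delta_i^T$ is one of the $z_j$. Consider a prize whose date is drawn from $0,T,\dots,(k+1)T$ according to $P_\phi$, and a prize whose date is drawn from $s,s+T,\dots,s+kT$ according to $Q_\phi$. Part (a) says that all players are indifferent between the two. The lotteries have $2k+3$ coefficients in total, so we can impose $2k+2$ homogeneous equations on them. One equation is spent on $z_0=1$, which leaves room for $2k+1$ discount factors. Part (b) is what makes the entries of the schedule below nonnegative.

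\begin{lem}
\label{lem:schedule}
If $r=0$ or $d\leq2k+1$, then an exact schedule exists.
\end{lem}

\begin{proof}
If $r=0$, repeat the plan: $\mu_s(x)=x^sS_k(x^T)$ satisfies \eqref{eq:sum} and \eqref{eq:exact}.

Let $r>0$ and $d\leq2k+1$. We may assume that all $\delta_i<1$. Indeed, the set of schedules is compact and \eqref{eq:exact} is continuous in $\delta$, so a limit point of exact schedules for $(1-\epsilon)\delta$, as $\epsilon\searrow0$, is exact for $\delta$.

Choose distinct $z_1,\dots,z_{2k+1}\in(0,1)$ that include every $\delta_i^T$, and apply Lemma~\ref{lem:pade}. For $s=0,\dots,T$, define
$$p_s(x):=P_{s/T}(x^T),\qquad q_s(x):=Q_{s/T}(x^T),\qquad R_s(x):=p_s(x)-x^sq_s(x).$$
By (a), $R_s(\delta_i)=0$ for all $s$ and $i$. By (c), $R_0$ and $R_T$ are identically zero. For $s=0,\dots,T-1$, define
\begin{equation}
\label{eq:mu}
\mu_s:=x^s\,\frac{1-q_s}{1-x^T}
+\sum_{j=0}^{r-1}x^j\,\frac{p_s-p_{s+1}}{1-x^T}
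+\sum_{j=1}^{r-1}x^{s+j}\,\frac{q_{s+1}-q_s}{1-x^T}
+x^{s+r}\,\frac{q_{s+1}-x^{kT}}{1-x^T}.
\end{equation}
Each fraction is a polynomial with nonnegative coefficients, by \eqref{eq:fosd} with $z=x^T$. For the two middle fractions we use (b). For the first and the last we use $1\preceq Q_\phi\preceq z^k$, which holds for any probability polynomial of degree at most $k$.

Multiply \eqref{eq:mu} by $1-x^T$. On the right-hand side, $q_s$ is then multiplied by $-x^sS_r(x)$, and $q_{s+1}$ by $x^{s+1}S_r(x)$. Therefore,
\begin{equation}
\label{eq:key}
(1-x^T)\,\mu_s(x)=x^s(1-x^{T'})+S_r(x)\left(R_s(x)-R_{s+1}(x)\right).
\end{equation}
At $x=\delta_i$ the last term vanishes, which gives \eqref{eq:exact}. When we sum \eqref{eq:key} over $s$, the last term telescopes to $S_r(R_0-R_T)=0$. Thus $\sum_s\mu_s=S_T(x)(1-x^{T'})/(1-x^T)=S_{T'}(x)$, which is \eqref{eq:sum}.
\end{proof}

\subsection{Necessity}

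When Condition 3 fails, the longer game cannot reproduce even the weights of the first period. We state this for real horizons, since Section~\ref{sec:ext} needs that generality. Let $I_T(x):=\int_0^Tx^t\,dt$. For integer $T$ we have $I_T(x)=S_T(x)I_1(x)$.

\begin{lem}
\label{lem:no}
Let $T,T'>0$ be real numbers such that $T'/T$ is not an integer, and let $k=\lfloor T'/T\rfloor$. Let $x_1,\dots,x_{2k+2}>0$ be distinct. Then no finite nonnegative measure $w$ on $[0,T']$ satisfies
\begin{equation}
\label{eq:moment}
\int x_j^t\,dw(t)=\frac{I_{T'}(x_j)}{I_T(x_j)},\qquad j=1,\dots,2k+2.
\end{equation}
\end{lem}

The proof first replaces $w$ by a measure with at most $k+1$ atoms. Equation \eqref{eq:moment} then says that $k+1$ weighted blocks of length $T$ have the same discounted value as one block of length $T'$, for $2k+2$ discount factors. The difference between the two must therefore change sign at least $2k+2$ times. We show that this is impossible when $T'<(k+1)T$.

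\begin{proof}[Proof of Theorem~\ref{thm:feas}]
Suppose that Condition 3 holds, and let $K$ be an exact schedule from Lemma~\ref{lem:schedule}. Given $v^0,\dots,v^{T-1}\in V$, let $\tilde v^t:=\sum_sK(t,s)v^s\in V$. For every $i$,
$$\frac{1}{S_{T'}(\delta_i)}\sum_{t=0}^{T'-1}\delta_i^t\tilde v_i^t
=\sum_{s=0}^{T-1}\frac{\mu_s(\delta_i)}{S_{T'}(\delta_i)}v_i^s
=\frac{1}{S_T(\delta_i)}\sum_{s=0}^{T-1}\delta_i^sv_i^s.$$
By \eqref{eq:F}, Condition 1 holds. Condition 1 clearly implies Condition 2.

Suppose that Condition 2 holds. Unanimity on action $1$ in period $0$ only gives the payoff vector $(1/S_T(\delta_i))_i\in F(T)$. Since this vector lies in $F(T')$, there are $w_0,\dots,w_{T'-1}\in[0,1]$ with
$$\sum_{t=0}^{T'-1}w_t\delta_i^t=\frac{S_{T'}(\delta_i)}{S_T(\delta_i)}=\frac{I_{T'}(\delta_i)}{I_T(\delta_i)}\qquad\text{for all }i.$$
By Lemma~\ref{lem:no}, this is impossible if $r>0$ and $d\geq2k+2$. Hence Condition 3 holds.
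\end{proof}

\subsection{Strict Inclusion}

Divide the players into $d$ \emph{groups} according to their discount factors. We call $V$ \emph{separable} if it is the Cartesian product of its projections onto the payoff spaces of the groups. In that case the payoffs of one group place no restriction on those of another, so there is nothing to trade. In every other case the horizon matters.

\begin{prop}
\label{prop:strict}
If $V$ is separable, then $F(T)=V$ for all $T$. Otherwise, $F(T)\neq F(T')$ whenever $T\neq T'$.
\end{prop}

In particular, if $d\leq3$ and $V$ is not separable, then $F(1)\subsetneq F(2)\subsetneq F(3)\subsetneq\cdots$.

\section{A Complete Comparison of Equilibrium Payoff Sets}
\label{sec:eq}

A schedule may put the first step of a plan in the last period, where no reward can follow it. It therefore need not preserve incentives. Our second main result shows that, under unequal discounting, no other construction can avoid this problem.

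\begin{them}
\label{thm:eq}
For any $\delta\in(0,1]^n$ and $T<T'$, we have $E(T)\subseteq E(T')$ for every stage game if and only if $T$ divides $T'$ or $d=1$.
\end{them}

Unlike in Theorem~\ref{thm:feas}, making $T'$ much larger than $T$ does not help. The main step is the following lemma.

\begin{lem}
\label{lem:cycle}
Let $0<\delta_1<\delta_2\leq1$ and $T\geq2$. There is a two-player stage game such that:
\begin{enumerate}
\item With horizon $T$, some subgame perfect equilibrium gives player 2 the average payoff $\delta_2-1$.
\item With any horizon that is not a multiple of $T$, every Nash equilibrium gives player 2 an average payoff strictly below $\delta_2-1$.
\end{enumerate}
\end{lem}

In this game, the impatient player makes a sacrifice in one period and is repaid over the next $T-1$ periods. We choose the payoffs so that repeating this cycle is the only way to give the patient player $\delta_2-1$ while keeping the impatient player willing to make the sacrifice. The game must then end exactly when a cycle ends.

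\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Suppose that $d\geq2$ and $T$ does not divide $T'$, so that $T\geq2$. Apply Lemma~\ref{lem:cycle} to two players with different discount factors, and give every other player one action and payoff zero. Then $E(T)\not\subseteq E(T')$.

If $T$ divides $T'$, restarting a $T$-period equilibrium every $T$ periods, regardless of the history, is a subgame perfect equilibrium with the same average payoffs.

Finally, let $d=1$. We show $E(T)\subseteq E(T+1)$ by induction, following \cite{APS}. The case $T=1$ was just proved. Let $T\geq2$ and assume $E(T-1)\subseteq E(T)$. Since $E(T+1)$ is convex, it suffices to consider the payoff $v\in E(T)$ of an equilibrium conditional on the first public draw. Put $\beta:=1-1/S_T(\delta_1)$ and $\beta':=1-1/S_{T+1}(\delta_1)$. There are continuation payoffs $c(a)\in E(T-1)$ such that $v$ is a Nash equilibrium payoff of the one-shot game $(1-\beta)u+\beta c$. Let $\theta:=(1-\beta')/(1-\beta)\in(0,1)$ and
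$$c'(a):=\frac{\theta\beta\,c(a)+(1-\theta)v}{\beta'}.$$
Since $\theta\beta+1-\theta=\beta'$, this is a convex combination of points of $E(T)$, so $c'(a)\in E(T)$. Moreover,
$$(1-\beta')u+\beta'c'=\theta\left((1-\beta)u+\beta c\right)+(1-\theta)v.$$
The same mixed action profile is thus a Nash equilibrium of the game on the left, with payoff $v$. Hence $v\in E(T+1)$.
\end{proof}

\section{Examples}
\label{sec:ex}

The three examples below compare $T=2$ with $T'=3$.

\subsection{A Three-player Schedule}

Let $\delta=(\frac13,\frac12,\frac23)$. The ratios $S_3(\delta_i)/S_2(\delta_i)$ are $\frac{13}{12}$, $\frac76$ and $\frac{19}{15}$. The only quadratic that takes these values at the $\delta_i$ is
$$\mu_0(x)=\frac{29}{30}+\frac14x+\frac3{10}x^2.$$
So, in any stage game, the payoff of the sequence $(a^0,a^1)$ is reproduced by playing $a^0$ with probabilities $\frac{29}{30}$, $\frac14$ and $\frac3{10}$ in the three periods, and playing $a^1$ otherwise. The profile $a^0$ is more likely in the last period than in the middle one. Thus the unique exact schedule does not simply run the plan at a slower pace.

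\subsection{A Four-player Counterexample}
\label{sec:four}

Let $\delta=(\frac15,\frac25,\frac35,\frac45)$, and take a stage game with only two payoff vectors, $0$ and $(1,-1,1,-1)$. Consider the welfare weights $\lambda=(31,117,147,61)$. Since $(S_3(\delta_i))_i=\frac1{25}(31,39,49,61)$, obtaining the nonzero vector in period $t$ of the three-period game adds
$$25\left(\delta_1^t-3\delta_2^t+3\delta_3^t-\delta_4^t\right)=0,\qquad t=0,1,2,$$
to welfare. Hence $\lambda\cdot v=0$ for all $v\in F(3)$. In the two-period game, obtaining it in period $0$ only gives $(\frac56,-\frac57,\frac58,-\frac59)$, with welfare $\frac{125}{504}>0$. Every three-period plan leaves some player strictly worse off than this two-period plan does.

\subsection{A Two-player Equilibrium Example}

Let $\delta=(\frac12,1)$. For $T=2$, the proof of Lemma~\ref{lem:cycle} yields the game in Figure~\ref{fig:game}. Playing $(0,0)$ and then $(1,1)$, with any deviation punished by $(o,o)$, is a subgame perfect equilibrium with average payoff $0$ for both players. This payoff vector is feasible at every horizon of at least two periods, by Theorem~\ref{thm:feas}. By Lemma~\ref{lem:cycle}, it is an equilibrium payoff only at even horizons.

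\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
 & $0$ & $1$ & $o$\\\hline
$0$ & $-\frac12,\,3$ & $0,\,-4$ & $0,\,-4$\\\hline
$1$ & $0,\,-4$ & $1,\,-3$ & $0,\,-4$\\\hline
$o$ & $0,\,-4$ & $0,\,-4$ & $0,\,-4$\\\hline
\end{tabular}
\caption{A stage game with $E(2)\not\subseteq E(T')$ for every odd $T'$}
\label{fig:game}
\end{figure}

\section{Extension}
\label{sec:ext}

One might suspect that the failure of monotonicity comes from the indivisibility of periods. It does not. For a real horizon $T>0$, define the continuous-time feasible payoff set
$$F^c(T):=\left\{\left(\frac1{I_T(\delta_i)}\int_0^T\delta_i^tv_i(t)\,dt\right)_{i\in N}: v:[0,T]\to V\text{ measurable}\right\}.$$

\begin{them}
\label{thm:cont}
For any $\delta\in(0,1]^n$ and real $T,T'>0$, we have $F^c(T)\subseteq F^c(T')$ for every stage game if and only if $T'/T$ is an integer or $T'/T\geq\lfloor d/2\rfloor$.
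\end{them}

Sufficiency follows from Theorem~\ref{thm:feas} by shortening the periods, and necessity follows from Lemma~\ref{lem:no}. The details are in the appendix.

\section{Discussions}
\label{sec:disc}

\subsection{The Pareto Frontier}

The loss of a feasible payoff would matter little if only inefficient payoffs were lost. Section~\ref{sec:four} shows that efficient payoffs can be lost, and the same is true whenever the inclusion fails.

\begin{prop}
Suppose that $T$ does not divide $T'$ and $T'<\lfloor d/2\rfloor T$. Then there are a stage game and strictly positive weights $\lambda$ such that
$$\max_{v\in F(T)}\lambda\cdot v>\max_{v\in F(T')}\lambda\cdot v.$$
The inequality persists under small changes in the payoffs and the discount factors.
\end{prop}

\begin{proof}
Let $m_i:=S_{T'}(\delta_i)/S_T(\delta_i)$. By Lemma~\ref{lem:no}, $m$ is not a nonnegative combination of the vectors $(\delta_i^t)_i$, $t=0,\dots,T'-1$. By Farkas' lemma, some $c\in\mathbb R^n$ satisfies $c\cdot m>0$ and $\sum_ic_i\delta_i^t\leq0$ for all these $t$. Subtracting a small positive constant from every $c_i$ preserves the inequalities, so we may assume that no $c_i$ is zero.

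Take a stage game whose only payoff vectors are $0$ and $(\operatorname{sign}c_i)_i$, and let $\lambda_i:=|c_i|S_{T'}(\delta_i)$. With horizon $T'$, maximal welfare is $\sum_t\max\{0,\sum_ic_i\delta_i^t\}=0$. With horizon $T$, obtaining the nonzero vector in period $0$ only gives welfare $c\cdot m>0$. Both maxima are continuous in the payoffs and the discount factors.
\end{proof}

\subsection{Comparison of Experiments}

Consider the statistical experiment in which the unknown parameter $x$ takes one of $d$ given values in $(0,1]$, and one observes $t\in\{0,\dots,T-1\}$ with probability $x^t/S_T(x)$. An exact schedule is precisely a garbling of the experiment for $T'$ into the experiment for $T$. By Lemma~\ref{lem:schedule} and the proof of Theorem~\ref{thm:feas}, the former is more informative in the sense of \cite{Blackwell} if and only if $T$ divides $T'$ or $T'\geq\lfloor d/2\rfloor T$. If $x$ ranges over an infinite set, only divisibility remains. \cite{Lehmann} finds a similar divisibility condition for uniform location experiments.

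\section{Conclusion}
\label{sec:conc}

We have determined when one horizon offers all the payoffs of another in a finitely repeated game with unequal discounting. For feasible payoffs, adding a period always preserves the set if there are at most three distinct discount factors. In general, the horizon must be multiplied by an integer or by at least $\lfloor d/2\rfloor$. For equilibrium payoffs, only integer multiples work once two discount factors differ.

Between these two sets lie the feasible payoffs that are individually rational, in expectation, from every period onward. We do not know for which horizons these intermediate sets are nested. It would also be useful to know the largest possible welfare loss when the inclusion in Theorem~\ref{thm:feas} fails.

\appendix
\section{Omitted Proofs}

We use \emph{Descartes' rule of signs} for real exponents \citep[Part V, Chapter 1]{PS}. Let $t_0<\dots<t_m$ be real, and let $c_0,\dots,c_m$ be real and not all zero. Then the number of zeros of $\sum_jc_jx^{t_j}$ in $(0,\infty)$, counted with multiplicity, is at most the number of sign changes in $c_0,\dots,c_m$. In particular, if the function has $m$ distinct positive zeros, then these zeros are simple, there are no others, and the $c_j$ are nonzero and alternate in sign.

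\subsection{Proof of Lemma~\ref{lem:pade}}

\begin{proof}
\emph{Step 1: Construction for $\phi\in(0,1)$.} Condition (a) is a system of $2k+2$ homogeneous linear equations in the $2k+3$ coefficients of a pair $(P,Q)$. For any nonzero solution, $P(z)-z^\phi Q(z)$ has $2k+2$ positive zeros and the exponents
$$0<\phi<1<1+\phi<\dots<k+\phi<k+1.$$
By Descartes' rule, its coefficients are nonzero and alternate. So all coefficients of $P$ and $Q$ are nonzero and have one common sign. In particular, $P(1)\neq0$. Adding the equation $P(1)=1$ therefore gives a nonsingular square system. Its solution $(P_\phi,Q_\phi)$ is smooth in $\phi$, has positive coefficients, and has degrees exactly $k+1$ and $k$. The equation at $z_0=1$ gives $Q_\phi(1)=1$.

\emph{Step 2: Orthogonality.} Define
$$\omega(x):=\prod_{j=0}^{2k+1}\frac1{x+z_j},\qquad D[f]:=\sum_{j=0}^{2k+1}\frac{f(z_j)}{\prod_{l\neq j}(z_j-z_l)}.$$
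The functional $D$ is the divided difference at the $z_j$, so it vanishes on polynomials of degree at most $2k$. Partial fractions give $\omega(x)=-D[z\mapsto1/(x+z)]$. For $\alpha\in(-1,0)$ and $z>0$, Euler's integral gives $\int_0^\infty x^\alpha(x+z)^{-1}dx=-\pi z^\alpha/\sin\pi\alpha$. Hence
$$\sin(\pi\alpha)\int_0^\infty x^\alpha\omega(x)\,dx=\pi D[z^\alpha].$$
Both sides are holomorphic in the strip $-1<\operatorname{Re}\alpha<2k+1$, so the identity holds throughout the strip. Since $\sin\pi(\beta+j)=(-1)^j\sin\pi\beta$, it follows that
\begin{equation}
\label{eq:int}
\int_0^\infty f(-x)\,x^\beta\omega(x)\,dx=\frac{\pi}{\sin\pi\beta}\,D[z^\beta f(z)]
\end{equation}
for every polynomial $f$ and noninteger $\beta>-1$ with $\beta+\deg f<2k+1$.

By (a), we have
\begin{align*}
D[z^{\phi}z^jQ_\phi]&=D[z^jP_\phi]=0,&&0\leq j\leq k-1,\\
D[z^{-\phi}z^jP_\phi]&=D[z^jQ_\phi]=0,&&0\leq j\leq k.
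\end{align*}
We treat the two families together. In the first case, let $m=k$ and $\beta=\phi$, and let $H_\beta$ be the monic multiple of $Q_\phi(-x)$. In the second, let $m=k+1$ and $\beta=-\phi$, and let $H_\beta$ be the monic multiple of $P_\phi(-x)$. In both cases $H_\beta$ has degree $m$, and
\begin{equation}
\label{eq:range}
\beta>-1,\qquad\beta+2m-1<2k+1.
\end{equation}
By \eqref{eq:int},
\begin{equation}
\label{eq:orth}
\int_0^\infty H_\beta(x)g(x)\,x^\beta\omega(x)\,dx=0\qquad\text{for every polynomial $g$ of degree less than $m$.}
\end{equation}

\emph{Step 3: Monotonicity of the zeros.} This step is Markov's argument, and it is vacuous if $m=0$. The polynomial $H_\beta$ changes sign $m$ times on $(0,\infty)$. Otherwise, the polynomial $g$ with simple zeros at its sign changes would contradict \eqref{eq:orth}. So $H_\beta$ has simple zeros $0<\xi_1(\beta)<\dots<\xi_m(\beta)$, and they are smooth in $\beta$.

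Fix a value of $\beta$, and let $g_l(x):=H_\beta(x)/(x-\xi_l)$ at this value. Then $\partial H_\beta/\partial\beta=-\sum_h\xi_h'g_h$. For $h\neq l$, the product $g_hg_l$ is $H_\beta$ times a polynomial of degree $m-2$, so its integral against $x^\beta\omega$ is zero. Now differentiate \eqref{eq:orth} in $\beta$, holding $g=g_l$ fixed. The strict inequalities in \eqref{eq:range} justify differentiation under the integral sign. We obtain
\begin{align*}
\xi_l'\int_0^\infty g_l^2\,x^\beta\omega\,dx
&=\int_0^\infty H_\beta\,g_l\,(\log x)\,x^\beta\omega\,dx\\
&=\int_0^\infty g_l^2\,(x-\xi_l)(\log x-\log\xi_l)\,x^\beta\omega\,dx>0,
\end{align*}
where the second equality uses \eqref{eq:orth} again. Thus every $\xi_l$ increases with $\beta$.

In both cases, the probability polynomial equals $\prod_l(z+\xi_l)/(1+\xi_l)$. This is the generating function of a sum of independent Bernoulli variables with success probabilities $1/(1+\xi_l)$, so it decreases stochastically in $\beta$. Since $\beta=\phi$ for $Q_\phi$ and $\beta=-\phi$ for $P_\phi$, this proves (b) on $(0,1)$.

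\emph{Step 4: The endpoints.} By (b), the distribution functions are monotone in $\phi$. So $P_\phi$ and $Q_\phi$ converge as $\phi\searrow0$ and as $\phi\nearrow1$. Define $P_0,Q_0,P_1,Q_1$ as these limits. Then (a) and (b) hold on $[0,1]$. The polynomials $P_0-Q_0$ and $P_1-zQ_1$ have degree at most $k+1$ and vanish at $2k+2>k+1$ points. They are therefore zero, which is (c).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:no}}

\begin{proof}
Suppose that \eqref{eq:moment} has a solution.

\emph{Step 1: Some solution has at most $k+1$ atoms.} Fix $x_*>\max_jx_j$. Since $x_1^t$ is bounded away from zero on $[0,T']$, the solutions have bounded mass and form a weak* compact set. Choose a solution $w$ that minimizes $\int x_*^t\,dw$. By Carath\'eodory's theorem, applied to the compact curve $t\mapsto(x_1^t,\dots,x_{2k+2}^t,x_*^t)$, we may take $w$ to have finite support.

Suppose that $w$ has at least $k+2$ atoms. Choose $t_0<\dots<t_{2k+2}$ so that $t_l$ is an atom for each even $l$. Some nonzero function $f(x)=\sum_lc_lx^{t_l}$ vanishes at all $2k+2$ points $x_j$. By Descartes' rule, $f$ has no other positive zero, and we may assume that $c_l>0$ for even $l$ and $c_l<0$ for odd $l$. As $c_{2k+2}>0$, we have $f(x_*)>0$. Subtract the mass $\epsilon c_l$ from $w$ at each $t_l$. For small $\epsilon>0$, this gives a nonnegative solution with a smaller value of $\int x_*^t\,dw$, a contradiction.

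\emph{Step 2: Sign changes.} For $t\in\mathbb R$, define
$$W(t):=w\big((t-T,t]\big),\qquad h(t):=\mathbf 1_{[0,T')}(t)-W(t).$$
Then $h$ is a right-continuous step function with bounded support. By \eqref{eq:moment},
\begin{equation}
\label{eq:annih}
\int h(t)\,x_j^t\,dt=I_{T'}(x_j)-I_T(x_j)\int x_j^t\,dw(t)=0\qquad\text{for all }j.
\end{equation}
The function $h$ is not identically zero. Indeed, since $T'$ is not a multiple of $T$, the jump of $h$ at $lT$ is $\mathbf 1_{\{l=0\}}-w(\{lT\})+w(\{(l-1)T\})$ for $l=0,1,\dots$. If all these jumps vanished, then $w(\{lT\})=1$ for all $l\geq0$, which is impossible.

Suppose that $h$ has only $m\leq2k+1$ sign changes. Choose $m$ points that divide the line into intervals on which $h$ is alternately nonnegative and nonpositive. Some nontrivial combination $g(t)$ of $x_1^t,\dots,x_{m+1}^t$ vanishes at these points. By Descartes' rule in the variable $e^t$, it changes sign at each of them and has no other zero. Then $\int hg\neq0$, contrary to \eqref{eq:annih}. Hence there are $2k+3$ increasing points at which $h$ is nonzero and alternates in sign.

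\emph{Step 3: Counting atoms.} We find $k+2$ disjoint intervals that each contain an atom, contradicting Step 1. Note that $h=0$ on $(-\infty,0)$, that $h=1-W$ on $[0,T')$, and that $h\leq0$ on $[T',\infty)$. Also, for $t<t'$,
\begin{align}
W(t)>W(t')&\implies(t-T,\,t'-T]\text{ contains an atom},\label{eq:down}\\
W(t)<W(t')&\implies(t,\,t']\text{ contains an atom}.\label{eq:up}
\end{align}
Below, superscripts indicate the sign of $h$. There are two possible patterns.

In the first pattern, the points are $t_0^-<t_1^+<t_1^-<\dots<t_{k+1}^+<t_{k+1}^-$. All of them except possibly the last lie in $[0,T')$. By \eqref{eq:down}, $(t_{l-1}^--T,\,t_l^+-T]$ contains an atom for $l=1,\dots,k+1$. Since $W(t_{k+1}^-)>0$, so does $(t_{k+1}^--T,\,t_{k+1}^-]$. These $k+2$ intervals are disjoint.

In the second pattern, the points are $t_0^+<t_1^-<t_1^+<\dots<t_{k+1}^-<t_{k+1}^+$, and all of them lie in $[0,T')$. Since $T'<(k+1)T$, some $j\in\{1,\dots,k+1\}$ satisfies $t_j^+-T<t_{j-1}^+$. By \eqref{eq:down} and \eqref{eq:up}, there is an atom in each of the intervals
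$$(t_l^--T,\,t_l^+-T],\quad l=1,\dots,j,\qquad\text{and}\qquad(t_{l-1}^+,\,t_l^-],\quad l=j,\dots,k+1.$$
There are $k+2$ of them, and they are disjoint by the choice of $j$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:strict}}

\begin{proof}
By \eqref{eq:F}, $F(T)=\sum_{t=0}^{T-1}M_tV$, where $M_t$ is the diagonal matrix with entries $\delta_i^t/S_T(\delta_i)$. On each group, the $M_t$ act as positive scalars that sum to one. So $F(T)=V$ if $V$ is separable.

Let $V$ be nonseparable. We claim that some edge of $V$ has a direction $e$ with $e_ie_j\neq0$ for two players with $\delta_i>\delta_j$. Suppose instead that every edge direction is supported on one group. Write any $\lambda\in\mathbb R^n$ as $\sum_g\lambda^g$, where $\lambda^g$ is supported on group $g$. Let $v$ be a vertex that maximizes $\lambda$ on $V$. For each edge direction $e$ leaving $v$, the number $\lambda^g\cdot e$ equals either $0$ or $\lambda\cdot e\leq0$. Thus $v$ maximizes every $\lambda^g$, and $\max_{v'\in V}\lambda\cdot v'=\sum_g\max_{v'\in V}\lambda^g\cdot v'$. The right-hand side is the support function of the product of the projections, so $V$ is separable. This contradiction proves the claim. Fix such $i$ and $j$.

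Next, the edge directions of $F(T)$ are exactly those of the summands $M_tV$. To see this, recall that the face of a sum on which $\lambda$ is maximized is the sum of the corresponding faces of the summands. So every edge of the sum is parallel to an edge of a summand. Conversely, take an edge of a summand, with direction $e$. The vectors $\lambda$ that are maximized exactly on this edge form a nonempty relatively open subset of $e^\perp$. Choose one that is orthogonal to no edge of any summand, except those parallel to $e$. The corresponding face of the sum is an edge parallel to $e$.

For a polytope $X$, let $\rho(X)$ be the largest value of $|e_i/e_j|$ divided by the smallest, over its edge directions with $e_ie_j\neq0$. The previous paragraph gives
$$\rho(F(T))=\rho(V)\,(\delta_i/\delta_j)^{T-1}.$$
This is strictly increasing in $T$, so the sets $F(T)$ are pairwise distinct.
\end{proof}

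\subsection{Proof of Lemma~\ref{lem:cycle}}

\begin{proof}
\emph{The game.} Let $y_0:=0$, and let $y_s:=(\delta_2/\delta_1)^{T-s}-1$ for $s=1,\dots,T$. Then $y_1>\dots>y_{T-1}>y_T=y_0=0$. Both players have the action set $\{0,\dots,T-1\}\cup\{o\}$. If both choose the same $s\neq o$, the payoffs are
$$u_1(s,s)=y_s-\delta_1y_{s+1},\qquad u_2(s,s)=\delta_2(y_{s+1}+1)^2-(y_s+1)^2.$$
Every other profile gives $(0,-L)$. Let $\kappa:=2\left((\delta_2/\delta_1)^T-1\right)>0$. For $a\in A$ and $y\in\mathbb R$, define
$$\Phi(a,y):=u_2(a)+\big(u_1(a)+\delta_1y+1\big)^2-\delta_2(y+1)^2+\kappa\,\mathbf 1_{\{a_1=0\}}\big(u_1(a)+\delta_1y\big).$$
This is a quadratic in $y$ with leading coefficient $\delta_1^2-\delta_2<0$. We can therefore choose $L$ so large that $-L\leq u_2(s,s)$ for all $s\neq o$, and $\Phi(a,y)<0$ for all $y$ whenever $a$ is not of the form $(s,s)$ with $s\neq o$.

For $a=(s,s)$, the quadratic vanishes at $y=y_{s+1}$. Its derivative there is
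$$2\delta_1(y_s+1)-2\delta_2(y_{s+1}+1)+\kappa\delta_1\mathbf 1_{\{s=0\}}=0.$$
Thus $\Phi((s,s),y)=-(\delta_2-\delta_1^2)(y-y_{s+1})^2$. In sum,
\begin{equation}
\label{eq:Phi}
\Phi(a,y)\leq0,\text{ with equality only if $a=(s,s)$ and $y=y_{s+1}$ for some $s\neq o$.}
\end{equation}

\emph{Part 1.} Let the players choose $(s,s)$ in period $s$, and switch permanently to $(o,o)$ after any deviation. The profile $(o,o)$ is a Nash equilibrium of the stage game. A deviation yields $(0,-L)$ in the current period and in all later ones. By conforming from period $s$ on, player 1 gets the discounted sum $y_s\geq0$, and player 2 gets at least $-L$ in every period. So this is a subgame perfect equilibrium. Player 2's discounted sum telescopes to $\delta_2^T-1=(\delta_2-1)S_T(\delta_2)$.

\emph{Part 2.} Fix a Nash equilibrium with horizon $T'$, and let $(a^t)_t$ be the random path of play. Let $Y_t:=\sum_{\tau=t}^{T'-1}\delta_1^{\tau-t}u_1(a^\tau)$, so that $Y_{T'}=0$ and $Y_t=u_1(a^t)+\delta_1Y_{t+1}$. Player 1 gets zero whenever she plays $o$. She could play $o$ throughout. For any fixed $t$, she could also follow her strategy, except that she switches permanently to $o$ in period $t$ if it selects action $0$ in that period. Neither deviation is profitable, so
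\begin{equation}
\label{eq:IR}
\mathbb E[Y_0]\geq0\qquad\text{and}\qquad\mathbb E\left[\mathbf 1_{\{a_1^t=0\}}Y_t\right]\geq0\quad\text{for all }t.
\end{equation}
In the sum $\sum_t\delta_2^t\Phi(a^t,Y_{t+1})$, the squared terms telescope to $(Y_0+1)^2-\delta_2^{T'}$. Rearranging gives
$$\sum_{t=0}^{T'-1}\delta_2^tu_2(a^t)=\delta_2^{T'}-1-2Y_0-Y_0^2-\kappa\sum_{t=0}^{T'-1}\delta_2^t\mathbf 1_{\{a_1^t=0\}}Y_t+\sum_{t=0}^{T'-1}\delta_2^t\Phi(a^t,Y_{t+1}).$$
By \eqref{eq:Phi} and \eqref{eq:IR}, the expectation is at most $\delta_2^{T'}-1$. So player 2's average payoff is at most $\delta_2-1$.

Suppose that equality holds. Then, almost surely, $Y_0=0$ and $\Phi(a^t,Y_{t+1})=0$ for all $t$. By \eqref{eq:Phi}, for each $t$ there is $s_t$ with $a^t=(s_t,s_t)$ and $Y_{t+1}=y_{s_t+1}$, and hence $Y_t=y_{s_t}$. Since $y_0,\dots,y_{T-1}$ are distinct and $y_T=y_0$, induction from $Y_0=0$ gives $Y_t=y_{(t\bmod T)}$ for all $t\leq T'$. As $Y_{T'}=0$, the horizon $T'$ is a multiple of $T$.
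\end{proof}

\subsection{Proof of Theorem~\ref{thm:cont}}

\begin{proof}
The set of measurable maps $[0,T]\to V$ is convex and weak* compact. So $F^c(T)$ is convex and compact, and its support function is
$$\sigma_T(\lambda)=\int_0^T\max_{a\in A}\sum_i\frac{\lambda_i\delta_i^tu_i(a)}{I_T(\delta_i)}\,dt.$$

Suppose that $T'/T$ is an integer or at least $\lfloor d/2\rfloor$. For large $m\in\mathbb N$, let $\epsilon:=T/m$ and $m':=\lfloor mT'/T\rfloor$. The horizons $m$ and $m'$ satisfy Condition 3 of Theorem~\ref{thm:feas} for the discount factors $(\delta_i^\epsilon)_i$. For these discount factors, the feasible payoff set with horizon $l\in\{m,m'\}$ has the support function
$$\sum_{t=0}^{l-1}\epsilon\,\max_{a\in A}\sum_i\frac{\lambda_i\delta_i^{\epsilon t}u_i(a)}{\epsilon S_l(\delta_i^\epsilon)}.$$
As $m\to\infty$, these Riemann sums converge to $\sigma_T(\lambda)$ and $\sigma_{T'}(\lambda)$, respectively. By Theorem~\ref{thm:feas}, $\sigma_T\leq\sigma_{T'}$, and so $F^c(T)\subseteq F^c(T')$.

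Conversely, suppose that $F^c(T)\subseteq F^c(T')$ for the unanimity game. For $\epsilon\in(0,T)$, the vector $(I_\epsilon(\delta_i)/I_T(\delta_i))_i$ lies in $F^c(T)$. So some measurable $f_\epsilon:[0,T']\to[0,1]$ satisfies
$$\int_0^{T'}\delta_i^t\,\frac{f_\epsilon(t)}{\epsilon}\,dt=\frac{I_\epsilon(\delta_i)}{\epsilon}\cdot\frac{I_{T'}(\delta_i)}{I_T(\delta_i)}\qquad\text{for all }i.$$
As $\epsilon\searrow0$, we have $I_\epsilon(\delta_i)/\epsilon\to1$, so the measures $\epsilon^{-1}f_\epsilon(t)\,dt$ have bounded mass. Any weak* limit point $w$ satisfies $\int\delta_i^t\,dw=I_{T'}(\delta_i)/I_T(\delta_i)$ for all $i$. By Lemma~\ref{lem:no}, either $T'/T$ is an integer or $d\leq2\lfloor T'/T\rfloor+1$. The latter is equivalent to $T'/T\geq\lfloor d/2\rfloor$.
\end{proof}

\end{document}
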